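\documentclass[11pt]{article}
\usepackage{fullpage,parskip,amsmath,amssymb,amsthm,xcolor,mdframed}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=violet]{hyperref}

\newtheorem{result}{Result}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\EX}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RV}{\mathbf{RV}}
\newcommand{\DEG}{\mathbf{Deg}}
\newcommand{\IncE}{\mathbf{IncEdg}}
\newcommand{\RE}{\mathbf{RE}}
\newcommand{\SIZE}{\mathbf{Size}}
\newcommand{\IncV}{\mathbf{IncVert}}
\newcommand{\probe}{\mathtt{Probe}}
\newcommand{\trial}{\mathtt{Trial}}

\title{Counting Hyperedges with a Single Unbiased Estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakrabarty, LaPorte, and Seshadhri proved that, in the dual access model, the number $m$ of hyperedges of an arbitrary $n$-vertex hypergraph can be $(1\pm\eps)$-estimated with $O(\eps^{-2}\sqrt n+\sqrt n\log n)$ queries, and that a constant factor approximation needs $\Omega(\sqrt n)$ queries. We give shorter proofs of both statements.

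The upper bound comes from one random variable that has mean $m$, has variance at most $5m^2$, and costs $O(\sqrt n)$ queries in expectation. Averaging independent copies gives an $O(\eps^{-2}\sqrt n)$-query algorithm, so the logarithmic term disappears as well. The lower bound comes from merging many singleton hyperedges into one, which changes $m$ but no degree.
\end{abstract}

\section{Introduction}

Estimating the number of edges of a graph from a few local queries is one of the basic problems of sublinear algorithms~\cite{Fe06,GR08,ERS19}. In a graph it amounts to estimating the sum of the degrees. In a hypergraph whose hyperedges have different sizes, the degrees no longer determine the number $m$ of hyperedges, and $m$ may be exponential in the number $n$ of vertices.

Chakrabarty, LaPorte, and Seshadhri~\cite{CLS26} (henceforth CLS) showed that about $\sqrt n$ queries are nevertheless enough, if hyperedges can be queried in the same ways as vertices. Their algorithm estimates the average degree, tests whether the average hyperedge size exceeds $\sqrt n$, and runs a further sampling procedure if it does not. The purpose of this paper is to show that one short estimator handles every hypergraph.

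\paragraph{The Model and Results.}
In the \emph{dual access model} of CLS, an algorithm may sample a uniform vertex or a uniform hyperedge, ask for a degree or a size, and read an entry of the incidence list of a vertex or of a hyperedge. We prove their main theorem (Result~1 of~\cite{CLS26}) in the following slightly stronger form.

\begin{mdframed}[backgroundcolor=gray!20,hidealllines=true]
\begin{result}\label{res:main}
Given $n$, a parameter $\eps\in(0,1)$, and dual access to an $n$-vertex hypergraph with $m$ hyperedges, a randomized algorithm can output a value in $[(1-\eps)m,(1+\eps)m]$ with probability at least $2/3$, using $O(\eps^{-2}\sqrt n)$ queries in the worst case. (Theorem~\ref{thm:upper}.)

Approximating $m$ within any constant factor takes $\Omega(\sqrt n)$ queries, even on hypergraphs without parallel hyperedges. (Theorem~\ref{thm:lower}.)
\end{result}
\end{mdframed}

\subsection{Main ideas}

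Let $r:=\lceil\sqrt n\rceil$, give each hyperedge $e$ the weight $|e|/(|e|+r)$, and let $p$ be the average weight. We estimate the two factors of $m=(1/p)\cdot(pm)$.

For $1/p$, sample random hyperedges, and after each one stop with probability equal to its weight. The number $K$ of rounds is geometric with mean $1/p$. For the total weight $pm$, let each hyperedge share its weight equally among its vertices. The amount that a vertex $x$ receives has an unbiased estimate, obtained from one random hyperedge containing $x$. So $r$ uniform vertices give an unbiased estimate of $pm$.

The difficulty is that the contribution of $x$ to the variance of this estimate carries a factor $\deg(x)$. The loop that produced $K$ removes this factor. We read in full each hyperedge at which the loop does not stop, and we handle the vertices found this way individually. Large hyperedges tend to stop the loop, so the reading costs only $r$ queries in expectation. The loop misses $x$ with probability at most $pm/\deg(x)$, which cancels the factor $\deg(x)$.

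For the lower bound, take all $n$ singletons as hyperedges and merge most of them into one hyperedge. Degrees do not change, and random hyperedges look the same until a singleton repeats. About $\sqrt n$ large padding hyperedges keep the merged one from being found through incidence lists.

\subsection{Discussion}

{\bf What is simpler.} The proof in~\cite{CLS26} analyzes three subroutines and two regimes of the average hyperedge size. It twice finds all ``heavy'' vertices, with a different threshold each time, by a union bound over the vertices. Here there is no case distinction, no threshold, and no estimate of the average degree or size. The error analysis is one second moment calculation. In the lower bound, one random subset replaces the random equipartitions and random perfect matchings of~\cite{CLS26}.

{\bf What is borrowed.} Several ingredients come from CLS. They share each hyperedge among its vertices, using the fractional degree $\sum_{e\ni x}1/|e|$ that they credit to Huang, Gleich, and Veldt~\cite{HGV24}, and they estimate these shares from random incident hyperedges. They also split the vertices into a set found through random hyperedges and a uniformly sampled remainder. Hiding small hyperedges behind $\sqrt n$ large ones, with degrees held fixed, is their idea too. Our contribution to the upper bound is the choice of weight and its use as a stopping probability, so that a single loop both normalizes the estimate and controls its variance.

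\subsection{Related works}

For graphs, the edge counting algorithms of Feige~\cite{Fe06} and of Goldreich and Ron~\cite{GR08} were simplified by Eden, Ron, and Seshadhri~\cite{ERS19}; see also~\cite{ES26}. Barhum~\cite{Ba07} treated hypergraphs with bounded hyperedge size. With dual access, uniform hypergraphs reduce to sum estimation from weighted samples~\cite{MPX07,BT24}. For arbitrary hypergraphs, we know of no earlier proof of the $\sqrt n$ bounds other than that of~\cite{CLS26}.

Estimating a reciprocal probability by a waiting time is classical inverse sampling~\cite{Ha45}. Bressan, Peserico, and Pretto~\cite{BPP18} use waiting times to estimate sums. Fan and Shin~\cite{FS26} count graph edges by multiplying a total weight by a waiting time, as we do. Finding high-degree vertices through random edges also appears in T\v{e}tek~\cite{Te21}. Finally, recovering a normalizing constant by measuring one weight function under two distributions is the bridge sampling of Bennett~\cite{Be76} and of Meng and Wong~\cite{MW96}. Our share $1/(|e|+r)$ has the form of their optimal bridge. The proofs below rely on no result from these papers or from~\cite{CLS26}.

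\section{Algorithms}

The input $H=(V,E)$ has $n$ vertices and $m\ge1$ hyperedges, and $n$ is known. As in~\cite{CLS26}, hyperedges are nonempty, and parallel hyperedges and isolated vertices are allowed. Hyperedges are named by opaque IDs, which an algorithm obtains only as answers to queries. The six queries are as follows.
\begin{itemize}
\item $\RV()$ and $\RE()$ give an independent uniform vertex and hyperedge, respectively.
\item $\DEG(x)$ and $\SIZE(e)$ give $\deg(x)$ and $|e|$.
\item $\IncE(x,i)$ gives the $i$th hyperedge containing $x$, and $\IncV(e,j)$ gives the $j$th vertex of $e$.
\end{itemize}

\subsection{Weights and Probes}

Let $r:=\lceil\sqrt n\rceil$, and define
\[
p:=\frac1m\sum_{e\in E}\frac{|e|}{|e|+r},
\qquad
g(x):=\sum_{e\ni x}\frac1{|e|+r}\quad(x\in V).
\]
A hyperedge $e$ contributes to $g(x)$ for exactly $|e|\ge1$ vertices $x$. Hence
\begin{equation}\label{eq:basic}
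\sum_{x\in V}g(x)=pm
\qquad\text{and}\qquad
p\ge\frac1{r+1}.
\end{equation}

The procedure $\probe(x)$ picks a uniform hyperedge $f\ni x$ and returns $\deg(x)/(|f|+r)$. It returns $0$ if $\deg(x)=0$. It makes at most three queries, and each call uses fresh randomness. Its value lies between $0$ and $\deg(x)/(r+1)$, and so
\begin{equation}\label{eq:probe}
\EX[\probe(x)]=g(x)
\qquad\text{and}\qquad
\EX[\probe(x)^2]\le\frac{\deg(x)\,g(x)}{r+1}.
\end{equation}

\subsection{An Unbiased Estimator}

\begin{algorithm}[H]
\caption{$\trial()$}
\begin{algorithmic}[1]
\State $K\gets0$ and $U\gets\emptyset$.
\Loop
  \State $K\gets K+1$. Sample $e\gets\RE()$ and query $|e|$.
  \State With probability $|e|/(|e|+r)$, exit the loop.
  \State Otherwise, read all the vertices of $e$ and add them to the set $U$.
\EndLoop
\State Sample $v_1,\dots,v_r$ using $\RV()$.
\State $\displaystyle Y\gets\sum_{x\in U}\probe(x)+\frac nr\sum_{i:\,v_i\notin U}\probe(v_i)$.\label{line:Y}
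\State \Return $X:=KY$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:trial}
The output of $\trial()$ satisfies $\EX[X]=m$ and $\Var[X]\le5m^2$. The expected number of queries is at most $12r$.
\end{lemma}

\begin{proof}
{\bf The loop.} Each round exits with probability $p$, so $\Pr[K=k]=(1-p)^{k-1}p$. We use the formula $\sum_{k\ge1}k^2(1-z)^{k-1}=(2-z)/z^3\le2/z^3$, valid for $0<z\le1$. Thus
\begin{equation}\label{eq:K}
\EX[K]=1/p
\qquad\text{and}\qquad
\EX[K^2]\le2/p^2.
\end{equation}
Fix a vertex $x$, and let $z$ be the probability that a round exits or samples a hyperedge containing $x$. Then $z\ge p$ and $z\ge\deg(x)/m$. We have $K=k$ and $x\notin U$ exactly when the first $k-1$ rounds do neither of these things and round $k$ exits. Therefore
\begin{equation}\label{eq:miss}
\deg(x)\,\EX\big[K^2\,\one_{x\notin U}\big]
=\deg(x)\sum_{k\ge1}k^2(1-z)^{k-1}p
\le mz\cdot\frac{2p}{z^3}
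\le\frac{2m}p.
\end{equation}

{\bf The probes.} Condition on $K$ and $U$. Line~\ref{line:Y} then writes $Y$ as a sum of independent terms, one for each $x\in U$ and one for each $i\le r$ (zero if $v_i\in U$). By \eqref{eq:probe} and \eqref{eq:basic},
\begin{equation}\label{eq:mean}
\EX[Y\mid K,U]=\sum_{x\in U}g(x)+r\cdot\frac nr\cdot\frac1n\sum_{x\notin U}g(x)=pm.
\end{equation}
Bounding the variance of each term by its second moment gives
\begin{align}
\Var[Y\mid K,U]
&\le\sum_{x\in U}\frac{\deg(x)\,g(x)}{r+1}
 +r\cdot\frac{n^2}{r^2}\cdot\frac1n\sum_{x\notin U}\frac{\deg(x)\,g(x)}{r+1}\notag\\
&\le(pm)^2+\sum_{x\notin U}\deg(x)\,g(x).\label{eq:var}
\end{align}
For the first sum we used $\deg(x)/(r+1)\le m/(r+1)\le pm$ and \eqref{eq:basic}. For the second we used $n\le r(r+1)$.

{\bf The product.} The mean in \eqref{eq:mean} does not depend on $K$ or $U$, so $\EX[X]=pm\,\EX[K]=m$. By \eqref{eq:mean} and \eqref{eq:var}, followed by \eqref{eq:K}, \eqref{eq:miss}, and \eqref{eq:basic},
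\[
\EX[X^2]
\le2(pm)^2\,\EX[K^2]+\sum_{x\in V}g(x)\deg(x)\,\EX\big[K^2\,\one_{x\notin U}\big]
\le4m^2+pm\cdot\frac{2m}p=6m^2.
\]
Hence $\Var[X]\le5m^2$.

{\bf Query complexity.} Given that a round is reached, the expected number of vertices it reads is $\frac1m\sum_e|e|\cdot\frac r{|e|+r}=rp$. The expected number of rounds is $1/p$, so the loop reads $r$ vertices in expectation, and $\EX[|U|]\le r$. The loop also makes $2K$ other queries, and $\EX[2K]\le2(r+1)\le4r$. The remaining lines make at most $3|U|+4r$ queries. The expected total is at most $r+4r+7r=12r$.
\end{proof}

\subsection{Estimating the Number of Hyperedges}

\begin{theorem}\label{thm:upper}
For every $\eps\in(0,1)$, there is an algorithm that always makes $O(\eps^{-2}\sqrt n)$ queries and outputs a value in $[(1-\eps)m,(1+\eps)m]$ with probability at least $4/5$.
\end{theorem}

\begin{proof}
Output the average of $T:=\lceil50/\eps^2\rceil$ independent runs of $\trial()$, but give up if they need more than $120rT$ queries in total. By Lemma~\ref{lem:trial} and Chebyshev's inequality, the average of $T$ completed runs is farther than $\eps m$ from $m$ with probability at most $5/(T\eps^2)\le1/10$. By Markov's inequality, we give up with probability at most $1/10$.
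\end{proof}

\section{Lower Bound}

\begin{theorem}\label{thm:lower}
Let $c\ge1$ and $n\ge12c$. Suppose that an algorithm makes at most $q$ queries and, on every $n$-vertex hypergraph without parallel hyperedges, outputs $\widehat m\in[m,cm]$ with probability at least $2/3$. Then $q=\Omega(\sqrt{n/c})$.
\end{theorem}

An estimate in $[m/c,cm]$ can be multiplied by $c$, so two-sided approximations are covered too.

\begin{proof}
Let $s:=\lfloor\sqrt{n/(3c)}\rfloor\ge2$. We show that $q\ge s/12$, and so we may assume $q\le s/2$.

{\bf The inputs.} Let $V=\{1,\dots,n\}$. For $A\subseteq V$, the hypergraph $H_A$ consists of
\begin{itemize}
\item the \emph{padding} hyperedges $V\setminus\{i\}$ for $1\le i\le s$;
\item the singletons $\{x\}$ for $x\in A$, and the hyperedge $V\setminus A$ if it is nonempty.
\end{itemize}
The hyperedges in the second item partition $V$. Call the one containing $x$ the \emph{hidden} hyperedge of $x$.

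We compare $H_V$ with $H_A$, where $A$ is a uniformly random set of size $s^2$. Since $4\le s^2\le n/3$, neither has parallel hyperedges. The first has $n+s>n$ hyperedges, and the second has $s^2+s+1\le3s^2\le n/c$. So the event $\widehat m>n$ has probability at least $2/3$ on the first input and at most $1/3$ on the second.

A hyperedge common to both inputs gets the same ID and the same vertex order in both. Independently for each vertex $x$, arrange its padding hyperedges and one slot for its hidden hyperedge in uniformly random order. Use this as the incidence list of $x$ in both inputs. Each list has length at least $s$. Run the algorithm on the two inputs with the same coins and the same answers to $\RV$.

{\bf Random hyperedges.} For each input, draw the first $q$ answers to $\RE$ in advance. Call such a sequence \emph{clean} if it consists of $q$ distinct singletons. Each input has at least $s^2$ hyperedges, and at most $s+1$ of them are not singletons. So any one answer is a non-singleton or a repeat with probability at most $(s+q)/s^2\le2/s$, and the sequence is clean with probability at least $1-2q/s$.

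On each input, all clean sequences are equally likely; for $H_A$ this holds because $A$ is uniform. We can therefore couple the two sequences so that they are clean and equal with probability at least $1-2q/s$. The coupling involves only $A$ and these sequences, so we take it to be independent of the list orders.

{\bf Incidence lists.} Consider the run on $H_V$, and suppose that no $\IncE$ query has yet hit a hidden slot. Given everything seen so far, the hidden slot of any vertex is uniform among the unqueried positions of its list, and there are at least $s-q\ge s/2$ of these. So the run hits a hidden slot with probability at most $2q/s$.

Suppose that the two sequences are clean and equal, and that no hidden slot is hit. Then, by induction on the queries, the two runs see only hyperedges common to both inputs and receive identical answers. Thus their outputs agree with probability at least $1-4q/s$. This forces $4q/s\ge1/3$, that is, $q\ge s/12$.
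\end{proof}

\section{Conclusions and Future Directions}

Theorems~\ref{thm:upper} and~\ref{thm:lower} give the main theorem of~\cite{CLS26}. They also show that, for each fixed $\eps$, the query complexity is $\Theta(\sqrt n)$ with no logarithmic gap. We have not revisited the other results of that paper, on the average degree and on hypergraphs of small average hyperedge size $\mu$. Two of its questions are also not addressed here.
\begin{itemize}
\item \emph{The dependence on $\eps$.} CLS ask whether $\eps^{-2}$ can be lowered to $\eps^{-1}$. Averaging independent trials of constant relative variance cannot achieve this.
\item \emph{Small hyperedges.} CLS ask whether about $\mu+n^{1/3}$ queries suffice. It would be interesting to know whether a different weight in $\trial()$, combined with the methods of~\cite{MPX07,BT24}, gives such a bound.
\end{itemize}

\end{document}
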